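\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\RS}{R_{\mathrm S}}
\newcommand{\Rni}{R_{\mathrm S}^{\mathrm{ni}}}
\newcommand{\Rlin}{R_{\mathrm S}^{\mathrm{lin}}}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\rk}{rank}

\title{Secret key agreement for hypergraphical and finite linear sources with limited discussion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies multiterminal secret key agreement with rate-limited public discussion. For hypergraphical sources, the secrecy capacity under individual discussion rate constraints is shown to be a linear program. This extends Chan's characterization for the total rate to the whole rate region. For finite linear sources, compressed secret key agreement and linear discussion were conjectured to be optimal. We disprove both statements over every finite field, without using helpers or wiretapper's side information. Linear discussion can require arbitrarily many times the optimal rate, and there is a source on which every non-interactive scheme, hence every compressed scheme, is strictly suboptimal. Finally, the linear program cannot be extended to finite linear sources: already for nine users, it is undecidable whether the secrecy capacity can be attained at a given total discussion rate. The negative results come from an exact embedding of distributed linear computation and index coding into secret key agreement.
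\end{abstract}

\section{Introduction}

Maurer~\cite{maurer} and Ahlswede and Csisz\'ar~\cite{ac} showed that two users with correlated observations can distill a secret key by talking in public. Csisz\'ar and Narayan~\cite{cn} found the largest key rate, the secrecy capacity, for any number of users and helpers. Their scheme reveals the whole source to the users who want the key, which can take more discussion than necessary. The optimal trade-off between key rate and discussion rate is much harder to find. Even for two users, the known characterizations under unrestricted interaction involve unboundedly many auxiliary variables~\cite{tyagi,lcv}.

Exact multiterminal results concern structured sources. For hypergraphical sources, Chan~\cite{chan} expressed the capacity under a \emph{total} rate constraint as a linear program, attained by the decremental scheme of~\cite{dska}. Under \emph{individual} rate constraints, the capacity was found for trees~\cite{cmkz} and minimally connected hypergraphs~\cite{zc}. For the larger class of finite linear sources, one-shot linear discussion was analyzed in~\cite{oneshot}. Two problems were left open in~\cite{chan}. One is whether its single-letter converse is tight for all hypergraphical sources under individual constraints. The other is the conjecture that compressed secret key agreement~\cite{cska} and linear discussion are optimal for finite linear sources.

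This work settles both problems. The first has a positive answer with a short proof. The conjecture is false over every finite field, and the loss from linear discussion is unbounded. We also show that no algorithm can decide achievability for finite linear sources, even with nine users.

Several ideas are borrowed from network coding and index coding. Linear codes are known to be insufficient there~\cite{dfz,ls,bkl}, and we use the Fano and non-Fano instances of~\cite{dfz,bkl} and the rank argument of~\cite{ls}. These results do not apply directly, because in key agreement every receiver may speak and all users want the same key. For distributed computation of a linear function, Sun~\cite{sun} recently gave an instance over $\mathbb F_9$ where an additive code has rate $3/2$ but linear codes need rate $2$. Con and Tamo~\cite{ct} gave nonlinear repair schemes over large prime fields. The gap obtained here is unbounded, also applies to additive codes, and occurs over each fixed field, including $\mathbb F_2$. Undecidability is known for network coding~\cite{li}, almost multilinear matroids~\cite{ky}, and almost entropic vectors~\cite{yashfe}, with a number of variables that grows with the instance. We follow~\cite{ky} in using approximate representations of a solvable group. To keep the number of users fixed while allowing nonlinear schemes, we use the polynomial Freiman--Ruzsa theorem~\cite{ggmt}.

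Section~\ref{sec:problem} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:reduction} gives the reductions behind the negative results, and Section~\ref{sec:challenges} lists what remains open. The theorems are proved in the appendix.

\section{Problem formulation}
\label{sec:problem}

Let $V$ be a finite set of users and $A\subseteq V$ the set of active users, with $|A|\ge2$. User $i$ observes $n$ i.i.d.\ samples $Z_i^n$ of one component of a finite-valued source $Z_V$ and has private randomness $U_i$. The $U_i$ are independent of each other and of the source. In round $t$, a prescribed user $i_t$ announces a finite-valued function $\tilde F_t$ of $(U_{i_t},Z_{i_t}^n,\tilde F^{t-1})$. Let $F_i$ collect the messages of user $i$, and let $F:=F_V$. A wiretapper sees $F$ and side information $\tilde Z^n$, which includes the sources of any untrusted helpers. Each $i\in A$ computes an estimate $K_i$ of a key $K$ from $(U_i,Z_i^n,F)$. With $|\cdot|$ denoting alphabet size, we require
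\[
\Pr\{K_i=K\ \forall i\in A\}\to1,\qquad \log|K|-H(K|F,\tilde Z^n)\to0 .
\]
The tuple $(r_{\mathrm K},r_V)$ is achievable if some sequence of schemes has $\liminf\frac1n\log|K|\ge r_{\mathrm K}$ and $\limsup\frac1n\log|F_i|\le r_i$ for all $i$. Let $\mathscr R$ be the closure of the set of achievable tuples, and write $r(B):=\sum_{i\in B}r_i$. The secrecy capacities and the communication complexity are
\begin{align*}
\CS(r_V)&:=\max\{r_{\mathrm K}\mid (r_{\mathrm K},r_V)\in\mathscr R\},&
\CS&:=\sup_{r_V}\CS(r_V),&
\RS&:=\min\{r(V)\mid(\CS,r_V)\in\mathscr R\}.
\end{align*}
By diagonalization, every point of $\mathscr R$ is attained by a single sequence of schemes, along a subsequence of block lengths.

A \emph{hypergraphical source} has independent edge variables $X_e$, $e\in E$, and non-empty sets $\xi(e)\subseteq V$. User $i$ observes $Z_i=(X_e\mid i\in\xi(e))$, and $\tilde Z=X_{\tilde E}$ for some $\tilde E\subseteq E$. Put $E(B):=\{e\mid\xi(e)\subseteq B\}$.

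In a \emph{finite linear source} over $\Fp$, with $p$ prime, each $Z_i$ is a linear function of a common uniformly random vector. For these sources we always take $A=V$, a constant $\tilde Z$, and logarithms to base $p$. A discussion is \emph{non-interactive} if $F_i$ is a function of $(U_i,Z_i^n)$. It is \emph{linear} if the $U_i$ are vectors over $\Fp$ and all messages are linear functions of their arguments; the key may still be nonlinear. Let $\Rni$ and $\Rlin$ be the values of $\RS$ under these restrictions. Subtracting the contribution of earlier messages makes a linear discussion non-interactive~\cite{oneshot}, so
\[
\RS\le\Rni\le\Rlin .
\]
In \emph{compressed secret key agreement}~\cite{cska,chan}, each user processes its own observations, and the scheme of~\cite{cn} is run on the processed source. This is non-interactive, whatever processing and block length are used.

We will use the Shannon-type inequality
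\begin{equation}
H(W_0|W_3)\le H(W_0|W_1,W_3)+H(W_0|W_2,W_3)+I(W_1\wedge W_2|W_3)
\label{eq:shannon}
\end{equation}
and the following standard facts.

\begin{lemma}
Every sequence of schemes satisfies
\begin{align}
I(\tilde F_t\wedge Z_V^n\,|\,Z_{i_t}^n,\tilde F^{t-1})&=0\quad\text{for all }t,\label{eq:markov}\\
H(K|F,Z_i^n)&=o(n)\quad\text{for all }i\in A.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
The value of a message constrains only the variables of its speaker. Hence, given the source and the messages so far, the $U_i$ are independent, and the law of $U_i$ depends on the source only through $Z_i^n$. This gives \eqref{eq:markov}. It also shows that $K_i$ and $K_j$ are independent given $(F,Z_i^n)$ for $j\in A\setminus\{i\}$. By \eqref{eq:shannon} and Fano's inequality, $H(K|F,Z_i^n)\le O(1)+o(1)\log|K|$. Since $\log|K|\le H(Z_i^n)+H(K|F,Z_i^n)+o(1)$, we get $\log|K|=O(n)$, and \eqref{eq:key} follows.
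\end{proof}

\section{Main results}
\label{sec:results}

The first result determines all of $\mathscr R$ for hypergraphical sources, with helpers and wiretapper's side information.

\begin{theorem}
\label{thm:hyp}
For a hypergraphical source and any $r_V\ge0$, the capacity $\CS(r_V)$ is the maximum of $x(E)-\rho(V)$ over real vectors $x_E$ and $\rho_V$ such that
\begin{equation}
\begin{aligned}
&\rho(B)\ge x(E(B))&&\text{for all }B\subseteq V\text{ with }B\nsupseteq A,\\
&0\le\rho_i\le r_i&&\text{for all }i\in V,\\
&0\le x_e\le H(X_e)&&\text{for all }e\in E,\text{ with }x_e=0\text{ for }e\in\tilde E .
\end{aligned}
\label{eq:lp}
\end{equation}
It is attained by decremental secret key agreement.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:hyp}.
\end{proof}

Maximizing over $r(V)\le R$ recovers the characterization in~\cite{chan}. For constant $\tilde Z$, the general converse \cite[Theorem~1]{chan} bounds $\CS(r_V)$ by the supremum of $I(W\wedge Z_V)-\rho(V)$ over auxiliary variables $W$ and vectors $\rho_V\le r_V$ with $\rho(B)\ge I(W\wedge Z_B|Z_{V\setminus B})$ for all $B\nsupseteq A$.

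\begin{corollary}
\label{cor:hyp}
For hypergraphical sources, this converse is tight for every $r_V$. For rational data, $\CS(r_V)$ is computable in polynomial time.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:hyp}.
\end{proof}

The remaining results concern finite linear sources and hold for every prime $p$. They extend to every field $\mathbb F_q$ of characteristic $p$. Indeed, the same matrices read over $\mathbb F_q$ define $\log_pq$ independent copies of the source, and $\mathbb F_q$-linear maps are $\Fp$-linear.

\begin{theorem}
\label{thm:lin}
For every $c>0$, there is a finite linear source over $\Fp$ with
\[
\Rlin>c\,\Rni\ge c\,\RS .
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

So linear discussion is not optimal to within any constant factor, even among non-interactive schemes. Nonlinear processing of the individual sources does not rescue the conjecture either.

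\begin{theorem}
\label{thm:ni}
There is a finite linear source over $\Fp$ with $22$ users such that $\CS=19$ and $\RS=23<\Rni$. In particular, compressed secret key agreement is strictly suboptimal at total discussion rate $23$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:ni}.
\end{proof}

An example in~\cite{chan} shows that the single-letter converse can be loose for a finite linear source. The last result shows that this cannot be repaired by a better linear program.

\begin{theorem}
\label{thm:undec}
No algorithm decides whether $\RS\le R$, given an integer $R$ and the matrices of a finite linear source over $\Fp$ with nine users.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:undec}.
\end{proof}

Hence no algorithm can turn such a source into a rational linear or semialgebraic program for the capacity under a total rate constraint, whatever the size of the program.

\section{Reduction from linear computation and index coding}
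\label{sec:reduction}

A \emph{computation problem} consists of a set $J$ of speakers, who observe linear functions $O_i$ of a uniform vector, and a target $L$ that is a linear function of $O_J$ and is uniform on $\Fp^\ell$. Let $Y$ be uniform on $\Fp^\ell$ and independent of $O_J$. We associate with the problem the finite linear source on $V=J\cup\{a,b\}$ given by
\begin{equation}
Z_a=Y,\qquad Z_b=Y+L,\qquad Z_i=(Y,O_i)\quad\text{for }i\in J .
\label{eq:source}
\end{equation}

\begin{proposition}
\label{pro:comp}
The source \eqref{eq:source} has $\CS=\ell$, and the following hold.
\begin{enumerate}
\item[(a)] Suppose the speakers, using only the $O_i^n$, have a discussion of rate $R$ from which $L^n$ can be decoded with vanishing error. Then $\RS\le R$. If the discussion is non-interactive, then $\Rni\le R$.
\item[(b)] Any sequence of schemes with key rate tending to $\ell$ has $H(L^n|F,Y^n)=o(n)$ and $I(F\wedge Z_b^n)=o(n)$.
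\item[(c)] Along some sequence of block lengths, there are deterministic messages $F_i=f_i(O_i^n)$ for $i\in J$ with $\sum_i\log|F_i|\le n\Rni+o(n)$ and $H(L^n|F_J)=o(n)$. The same holds with linear $f_i$ and $\Rlin$ in place of $\Rni$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the key $Y^n$ is independent of the discussion, and user $b$ recovers it by subtracting $L^n$. Since the speakers can reveal everything, $\CS\ge\ell$.

For $i\in\{a,b\}$, \eqref{eq:key} gives $H(K|F)+H(Z_i^n|K,F)=H(Z_i^n|F)+o(n)$. By secrecy and $H(Z_i^n)=n\ell$, this reads
\[
\log|K|+I(F\wedge Z_i^n)+H(Z_i^n|K,F)=n\ell+o(n).
\]
Thus $\CS=\ell$. If the key rate tends to $\ell$, the second and third terms are $o(n)$. Then
\[
H(L^n|F,Y^n)\le H(K|F,Z_a^n)+H(Z_b^n|K,F)=o(n),
\]
which proves (b).

For (c), take optimal non-interactive or linear schemes. Without interaction,
\[
I(F_b\wedge L^n|F_{V\setminus\{b\}},Y^n)\le I(F_b\wedge Z_V^n,F_{V\setminus\{b\}})=I(F_b\wedge Z_b^n)=o(n).
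\]
With (b), this gives $H(L^n|F_J,Y^n,U_{V\setminus\{b\}})=o(n)$. The pair $(Y^n,U_{V\setminus\{b\}})$ is independent of $O_J^n$, so we may fix its best value. Linear messages then become affine in $O_i^n$, and the constants can be dropped.
\end{proof}

In an \emph{index coding problem}, a sender observes a uniform vector $X$. Receiver $j\in\{1,\dots,m\}$ knows a linear function $S_j$ of $X$ and wants a linear function $D_j$ of $X$. Let $\beta$ be the infimum of the broadcast rates at which all receivers decode with vanishing error. For every $n$ and every finite-valued $W$ jointly distributed with $X^n$,
\begin{equation}
n\beta\le I(W\wedge X^n)+\sum_jH(D_j^n|W,S_j^n).
\label{eq:beta}
\end{equation}
To see this, treat $X^n$ as one symbol, describe a jointly typical $W$-sequence by the covering lemma, and send a Slepian--Wolf bin index for each demand~\cite{egk}.

Give receiver $j$ an independent uniform pad $P_j$ of the same length as $D_j$. Consider the computation problem whose speakers are the sender, observing $X$, and the receivers, observing $(S_j,P_j)$. The target is $L=(L_1,\dots,L_m)$ with $L_j=D_j+P_j$, so $\ell$ is the total length of the demands.

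\begin{proposition}
\label{pro:index}
The source \eqref{eq:source} for this problem has $m+3$ users and $\RS=\ell+\beta$.
\end{proposition}

\begin{proof}
The sender can broadcast an index code, after which receiver $j$ announces $L_j^n$. Hence $\RS\le\ell+\beta$.

Conversely, take schemes attaining $(\ell,\RS)$. Drop the superscripts $n$, and put $W=(F,Y)$ and $P=(P_1,\dots,P_m)$. Fix $j$, let $\Omega$ consist of $X$ and all pads except $P_j$, and define
\[
\Delta_t:=I(P_j\wedge\Omega\,|\,Y,S_j,\tilde F^t).
\]
Then $\Delta_0=0$, and the chain rule gives
\[
\Delta_t-\Delta_{t-1}\le\min\bigl\{I(\tilde F_t\wedge P_j|\Omega,Y,\tilde F^{t-1}),\
I(\tilde F_t\wedge\Omega|P_j,S_j,Y,\tilde F^{t-1})\bigr\}.
\]
By \eqref{eq:markov}, the second term vanishes when receiver $j$ speaks. The first term is at most $I(\tilde F_t\wedge Z_b|\tilde F^{t-1})$ when $b$ speaks, and it vanishes for all remaining users. Summing over $t$ and using Proposition~\ref{pro:comp}(b),
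\[
I(P_j\wedge X|W,S_j)\le I(F\wedge Z_b)=o(n).
\]
Therefore
\begin{equation}
H(D_j|W,S_j)\le I(P_j\wedge X|W,S_j)+H(L_j|W)=o(n).
\label{eq:decode}
\end{equation}
Since $H(P|W,X)\le H(L|W)=o(n)$, we also have
\[
\log|F|\ge I(F\wedge X,P|Y)=I(W\wedge X)+I(W\wedge P|X)\ge I(W\wedge X)+n\ell-o(n).
\]
Now \eqref{eq:beta} gives $\beta\le\RS-\ell$.
\end{proof}

\section{Challenges}
\label{sec:challenges}

Three questions are not answered here. First, the ratio in Theorem~\ref{thm:lin} is only shown to grow like $(\log|V|)^{1/2-o(1)}$. We do not know whether it can be a power of $|V|$ over a fixed field. Second, Theorem~\ref{thm:ni} gives a strict inequality, but we do not know whether $\Rni/\RS$ is unbounded. Third, Theorem~\ref{thm:undec} concerns exact comparison with an integer. It leaves open whether $\RS$ can be computed to any prescribed accuracy, and how far the number of users can be reduced.

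\appendices

\section{Proof of Theorem~\ref{thm:hyp} and Corollary~\ref{cor:hyp}}
\label{app:hyp}

\emph{Achievability.} This is the scheme of~\cite{dska,chan}. Let $(x_E,\rho_V)$ satisfy \eqref{eq:lp}. By rounding down and taking the closure, we may assume that each $x_e$ is a rational multiple of $H(X_e)$. The users keep that fraction of the samples of $X_e$. The reduced source $Z'_V$ is independent of $\tilde Z$. Per original sample, it has $H(Z'_V)=x(E)$ and $H(Z'_B|Z'_{V\setminus B})=x(E(B))$. By~\cite{cn}, any rates with $\rho(B)\ge H(Z'_B|Z'_{V\setminus B})$ for all $B\nsupseteq A$ let the active users recover $Z'_V$ and extract a key of rate $H(Z'_V)-\rho(V)$.

\emph{Converse.} Order the edges. For any random variable $W$, define
\[
x_e:=\tfrac1nI(W\wedge X_e^n|X_{<e}^n)\in[0,H(X_e)].
\]
Since the edges are independent, conditioning on further edges other than $e$ cannot decrease this quantity. Also $Z_{V\setminus B}$ is equivalent to $X_{E\setminus E(B)}$. The chain rule therefore gives
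\begin{equation}
nx(E)=I(W\wedge Z_V^n),\qquad nx(E(B))\le I(W\wedge Z_B^n|Z_{V\setminus B}^n).
\label{eq:chain}
\end{equation}

Now take a sequence of schemes, first with $\tilde E=\emptyset$. As in the converse of~\cite{chan}, put $W=(K,F)$. Define
\[
\rho_i:=\frac1n\sum_{t:\,i_t=i}I(\tilde F_t\wedge Z_V^n|\tilde F^{t-1})\le\frac1n\log|F_i| .
\]
Let $B\nsupseteq A$. Expand $I(F\wedge Z_V^n|Z_{V\setminus B}^n)$ over the rounds. By \eqref{eq:markov}, rounds with $i_t\notin B$ contribute nothing. Each other round contributes at most $I(\tilde F_t\wedge Z_V^n|\tilde F^{t-1})$. Since $V\setminus B$ contains an active user, \eqref{eq:key} and \eqref{eq:chain} give
\[
n\rho(B)\ge I(F\wedge Z_V^n|Z_{V\setminus B}^n)\ge I(W\wedge Z_V^n|Z_{V\setminus B}^n)-o(n)\ge nx(E(B))-o(n).
\]
By secrecy and \eqref{eq:key},
\[
\log|K|\le I(K\wedge Z_V^n|F)+o(n)=I(W\wedge Z_V^n)-I(F\wedge Z_V^n)+o(n)=n\bigl(x(E)-\rho(V)\bigr)+o(n).
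\]
Any limit point of $(x_E,\rho_V)$ thus satisfies \eqref{eq:lp} and has objective value at least $r_{\mathrm K}$. For general $\tilde E$, condition every information quantity on $\tilde Z^n$. All steps remain valid, and $x_e=0$ for $e\in\tilde E$.

\emph{The corollary.} With $n=1$, \eqref{eq:chain} maps any pair $(W,\rho_V)$ allowed in the converse of~\cite{chan} to a solution of \eqref{eq:lp} with the same objective value. So that bound is at most $\CS(r_V)$. As in~\cite{chan}, the constraints are separated by minimizing the submodular function $\rho(B)-x(E(B))$ over $B\subseteq V\setminus\{i\}$ for each $i\in A$. The ellipsoid method then runs in polynomial time.

\section{Proof of Theorem~\ref{thm:lin}}
\label{app:lin}

We start from a set system of Frankl and Wilson~\cite{fw}. Let $\mathcal N$ be the family of $(2p-1)$-subsets of a $d$-set, and let $N=|\mathcal N|$. For $c,c'\in\mathcal N$, put
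\[
\Phi_{cc'}:=|c\cap c'|-(p-1)\in\mathbb Z,\qquad \Psi_{cc'}:=1-(|c\cap c'|+1)^{p-1}\in\Fp .
\]
The matrix $\Phi$ has rank at most $d+1$ over every field, and $\Psi$ has rank at most $\alpha:=1+(d+1)^{p-1}$. We have $\Phi_{cc}=p$ and $\Psi_{cc}=1$. Call distinct $c,c'$ \emph{adjacent} if $\Phi_{cc'}\ne0$. For such a pair, $p$ does not divide $|c\cap c'|+1$, so $\Psi_{cc'}=0$. The next lemma is the product argument of~\cite{ls} in block form; see also~\cite{bc}.

\begin{lemma}
\label{lem:rank}
Let $M$ be a matrix over $\Fp$ with $k\times k$ blocks $M_{cc'}$. Suppose $M_{cc}=I$ for all $c$, and $M_{cc'}=0$ for distinct non-adjacent $c,c'$. Then $\rk M\ge Nk/\alpha$.
\end{lemma}

\begin{proof}
The block matrix $(\Psi_{cc'}M_{cc'})$ is the identity. Writing $\Psi$ as a sum of $\alpha$ matrices of rank at most one expresses this identity as a sum of $\alpha$ matrices, each obtained from $M$ by scaling rows and columns.
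\end{proof}

\emph{The computation problem.} The speakers are the vertices of the complete $N$-ary tree of height $t$. Its leaves are the words $u\in\mathcal N^t$, and the ancestor of $u$ at height $h$ is $(u_{h+1},\dots,u_t)$. Write $u[h,c]$ for $u$ with its $h$-th letter replaced by $c$. Take independent uniform symbols $X_{h,u}\in\Fp$ for $0\le h\le t$ and $u\in\mathcal N^t$.
\begin{itemize}
\item A vertex at height $h\ge1$ observes $X_{h,u}$ for all leaves $u$ below it.
\item A leaf $u$ observes $X_{0,u}$, and $X_{h,u[h,c]}$ for all $h\ge1$ and all $c$ adjacent to $u_h$.
\end{itemize}
The target has the coordinates $L_u=\sum_{h=0}^tX_{h,u}$. We use the associated source \eqref{eq:source}.

\emph{A non-interactive scheme.} Choose a prime $p'$ with $(t+1)p<p'\le2(t+1)p$. Read the symbols as integers in $\{0,\dots,p-1\}$ and compute modulo $p'$. The vertices at height $h\ge1$ make public all the sums
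\[
\sigma_{h,u}:=\sum_{c}\Phi_{u_hc}\,X_{h,u[h,c]} .
\]
When all letters except $u_h$ are fixed, the $N$ sums are known to one vertex and are determined by $d+1$ symbols of $\mathbb F_{p'}$. Each leaf $u$ announces
\[
pX_{0,u}-\sum_{h\ge1}\sum_{c\ne u_h}\Phi_{u_hc}\,X_{h,u[h,c]} .
\]
Adding $\sum_{h\ge1}\sigma_{h,u}$ to this message gives $p\sum_{h\ge0}X_{h,u}$ modulo $p'$. This determines the integer $\sum_{h\ge0}X_{h,u}<p'$, and hence $L_u$. By Proposition~\ref{pro:comp}(a),
\begin{equation}
\Rni\le N^t\Bigl(1+\frac{t(d+1)}N\Bigr)\log p' .
\label{eq:upper}
\end{equation}

\emph{Linear schemes.} Take the linear messages given by Proposition~\ref{pro:comp}(c). Together with $o(n)$ coordinates of $L^n$, they determine $L^n$. Each such coordinate can be revealed by $t+1$ further symbols. We may therefore assume that $L^n=\sum_wQ_wF_w$ exactly, where $w$ ranges over the vertices and the $Q_w$ are matrices.

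Let $G_w$ be the column space of $Q_w$, so that $\dim G_w\le\log|F_w|$. Let $\Gamma_w$ be the sum of the $G_{w'}$ over the subtree rooted at $w$. Let $\mathcal D_w$ be the coordinate subspace of $\Fp^{N^tn}$ belonging to the leaves of that subtree. Set one sample of $X_{h,u}$ to $1$ and all other source symbols to $0$. This shows that the corresponding unit vector of $\mathcal D_u$ lies in the sum of the $G_w$ over the speakers $w$ who observe $X_{h,u}$.

Fix a vertex $w$ at height $h\ge1$, and label its children by $c\in\mathcal N$. Applying the last observation to $X_{0,u}$ and to $X_{h,u}$ gives
\[
\mathcal D_c\subseteq\Gamma_c,\qquad \mathcal D_c\subseteq G_w+\sum_{c'\text{ adjacent to }c}\Gamma_{c'} .
\]
Consider the surjective summation map $G_w\oplus\bigoplus_c\Gamma_c\to\Gamma_w$. For each $c$ and each unit vector $e\in\mathcal D_c$, the two inclusions give an element of its kernel whose $c$-component is $e$ and whose components at the other non-adjacent children are zero. Discard the $G_w$-component, and project each $c'$-component onto the coordinates of $\mathcal D_{c'}$. The resulting vectors are the columns of a matrix as in Lemma~\ref{lem:rank}, with $k=N^{h-1}n$. Hence the kernel has dimension
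\[
\dim G_w+\sum_c\dim\Gamma_c-\dim\Gamma_w\ge N^hn/\alpha .
\]
There are $N^{t-h}$ vertices at height $h$, and $\Gamma_u=G_u$ at the leaves. Summing over all internal vertices telescopes to $\sum_w\dim G_w\ge tN^tn/\alpha$. Therefore
\begin{equation}
\Rlin\ge tN^t/\alpha .
\label{eq:lower}
\end{equation}
Finally, take $t=d^{2p-2}$ and let $d\to\infty$. Since $N=\Theta(d^{2p-1})$, \eqref{eq:upper} and \eqref{eq:lower} give $\Rlin/\Rni=\Omega(d^{p-1}/\log d)\to\infty$.

\section{Proof of Theorem~\ref{thm:ni}}
\label{app:ni}

\emph{The source.} We apply Proposition~\ref{pro:index} to a non-Fano instance if $p=2$ and to a Fano instance if $p$ is odd~\cite{dfz,bkl}. There are seven messages $X_e\in\Fp$, indexed by $e\in\{1,2,3,12,13,23,123\}$. The six \emph{lines} are the sets $\{i,k,ik\}$ and $\{l,ik,123\}$ with $\{i,k,l\}=\{1,2,3\}$. For each line and each point on it, one receiver wants that message and knows the other two on the line. There is also a \emph{special} receiver:
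\begin{itemize}
\item if $p=2$, it knows $X_{12},X_{13},X_{23}$ and wants $X_1$;
\item if $p$ is odd, it knows $X_{13},X_{23}$ and wants $X_{12}$.
\end{itemize}
Thus $m=\ell=19$ and there are $22$ users. The following property is immediate from the list of receivers.
\begin{quote}
$(*)$ Each $S_j$ is contained in a set of three messages from which all seven follow by successive decoding.
\end{quote}
It implies $\beta\ge4$. For the reverse inequality, let $p'=3$ if $p=2$ and $p'=2$ otherwise. Encode each $X_e^n$ injectively as a vector $x_e$ over $\mathbb F_{p'}$ of length $\lceil n\log_{p'}p\rceil$. Broadcast the three vectors $x_{ik}-x_i-x_k$ and the vector $x_{123}-x_1-x_2-x_3$. These serve all line receivers. They also determine $x_{12}+x_{13}-x_{23}-2x_1$, which serves the special receiver. So $\beta=4$ and $\RS=23$.

Suppose, for a contradiction, that $\Rni=23$. We drop the superscripts $n$ and divide entropies by $n$. The symbols $\approx$ and $\lesssim$ ignore $o(1)$ terms, and ``determines'' means that the conditional entropy is $\approx0$. Proposition~\ref{pro:comp}(c) gives deterministic messages $T=T(X)$ and $F_j=f_j(S_j,P_j)$ with
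\[
H(T)+\sum_{j=1}^{19}H(F_j)\lesssim23,\qquad H(L|F)\approx0,\qquad\text{where }F=(T,F_1,\dots,F_{19}).
\]
We will show that $T$ behaves like a homomorphism of $\Fp$-vector spaces, which the special receiver makes impossible.

\emph{Step 1: the receivers reveal nothing about $X$.} Independence of the pads gives $H(P_j|S_j,F_j)=H(P_j|X,F)\approx0$. Hence $H(F_j|X)\approx1$ and $H(F|X)\approx19$, so
\[
H(T)\lesssim4,\qquad H(X|F)=7-H(F)+H(F|X)\gtrsim3 .
\]
Also $I(P_j\wedge X|F,S_j)=0$, so $H(D_j|F,S_j)\approx0$ as in \eqref{eq:decode}. By $(*)$, $H(X|F)\lesssim H(S_j|F)+3-H(S_j)$. It follows that
\begin{equation}
I(F\wedge S_j)\approx0 ,
\label{eq:silent}
\end{equation}
and so $I(F_j\wedge X)=I(F_j\wedge S_j)\approx0$. The $F_j$ are conditionally independent given $X$. Writing $F_{-j}$ for the messages of the other receivers, we obtain
\begin{equation}
H(L_j|T,F_j)\le H(L_j|F)+I(F_{-j}\wedge X,P_j)\le H(L_j|F)+\sum_{j'\ne j}I(F_{j'}\wedge X)\approx0 .
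\label{eq:local}
\end{equation}

\emph{Step 2: decoding is additive.} The strong functional representation lemma~\cite{leg} states that any pair $(S,F')$ can be realized with $F'$ a function of $(S,\Theta)$, where $\Theta$ is independent of $S$ and, in unnormalized bits,
\[
H(F'|\Theta)\le I(S\wedge F')+\log_2(I(S\wedge F')+1)+4 .
\]
Apply it to $(S_j,F_j)$, with $\Theta$ independent of $X$. Add independent randomness to $\Theta$ so that $P_j$ is also a function of $(S_j,\Theta)$. This preserves the law of $(X,P_j,F_j)$. By \eqref{eq:local},
\[
H(L_j|T,\Theta)\le H(F_j|\Theta)+H(L_j|T,F_j)\approx0 .
\]
Fixing the best value of $\Theta$ yields a function $h_j$ such that
\begin{equation}
\tau_j:=D_j+h_j(S_j)\quad\text{satisfies}\quad H(\tau_j|T)\approx0 .
\label{eq:tau}
\end{equation}
In particular, $(T,S_j)$ determines $D_j$ for every $j$.

\emph{Step 3: $T$ is additive.} Let $\tau=\tau(X)$ collect the $\tau_j$ of the $18$ line receivers. Since $X$ is a function of $(\tau,X_1,X_2,X_3)$, we have $H(\tau)\ge4\gtrsim H(T)$. Together with \eqref{eq:tau}, this shows that $\tau$ and $T$ determine each other.

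For a line $C$, \eqref{eq:silent} gives $I(T\wedge X_C)\lesssim1$. The three $\tau_j$ of this line are functions of $X_C$ and are determined by $T$, so their joint entropy is $\lesssim1$. Each has entropy $1$, so each determines the other two.

Let $y$ be a fixed vector supported on one message $e$, and replace $X$ by $X+y$. The components of $\tau$ on lines avoiding $e$ do not change. On a line through $e$, the component whose demand is $X_e$ is shifted by $y_e$. That component determines the other two, because $X+y$ is again uniform. So $H(\tau(X+y)|\tau(X))\approx0$, uniformly in $y$. Seven such steps give the same conclusion for arbitrary $y$.

Consequently, for an independent copy $X'$ of $X$, both $(T(X),X')$ and $(X,T(X'))$ determine $T(X+X')$. Since $X$ and $X'$ are independent given $(T(X),T(X'))$, \eqref{eq:shannon} gives
\[
H\bigl(T(X+X')\,|\,T(X),T(X')\bigr)\approx0 .
\]
These three variables are pairwise independent with equal entropies, so any two of them determine the third. Thus $T(X)$ and $T(X')$ determine both $T(X+X')$ and $T(X-X')$.

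\emph{Step 4: the contradiction.} Take independent copies $X^{(1)},X^{(2)},X^{(3)}$ of $X$. Let $\Xi$ consist of
\[
T(X^{(i)})\ \ (i=1,2,3),\qquad X^{(i)}_k\ \ (i,k\in\{1,2,3\},\ i\ne k),\qquad
(X^{(1)}-X^{(2)})_{123},\qquad (X^{(1)}-X^{(3)})_{123}.
\]
Then $H(\Xi)\lesssim12+6+2=20$. We show that $\Xi$ determines all three copies, whose joint entropy is $21$.

Put $X^*:=X^{(1)}+X^{(2)}-X^{(3)}$. The vectors $X^{(i)}-X^{(k)}$ and $X^*$ are uniform, and $\Xi$ determines their $T$-values by Step~3. So the decoding rule of every receiver applies to them. For $\{i,k,l\}=\{1,2,3\}$, the line $\{k,l,kl\}$ gives $X^{(i)}_{kl}$, and the line $\{l,ik,123\}$ gives $(X^{(i)}-X^{(k)})_{ik}$. Hence $\Xi$ determines
\begin{align*}
X^*_{13}&=(X^{(1)}-X^{(3)})_{13}+X^{(2)}_{13},\\
X^*_{23}&=(X^{(2)}-X^{(3)})_{23}+X^{(1)}_{23},\\
X^*_{12}-2X^{(1)}_{12}&=-(X^{(1)}-X^{(2)})_{12}-X^{(3)}_{12}.
\end{align*}
If $p=2$, the last quantity is $X^*_{12}$. The special receiver then gives $X^*_1$, and hence $X^{(1)}_1$. If $p$ is odd, the special receiver gives $X^*_{12}$, hence $X^{(1)}_{12}$, and the line $\{1,2,12\}$ gives $X^{(1)}_1$. In both cases all of $X^{(1)}$ follows. Then $X^{(2)}_{123}$ and $X^{(3)}_{123}$ are determined, and the lines $\{2,13,123\}$ and $\{3,12,123\}$ give $X^{(2)}_2$ and $X^{(3)}_3$. So all three copies are determined, and $21\lesssim20$. This contradiction proves $\Rni>23$.

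\section{Proof of Theorem~\ref{thm:undec}}
\label{app:undec}

Let $\Pi$ be a finite set of polynomials over $\Fp$ in non-commuting variables $z_1,\dots,z_k$. Call $\Pi$ \emph{almost solvable} if, for every $\epsilon>0$, there are $n$ and $n\times n$ matrices $z_1,\dots,z_k$ over $\Fp$ with $\sum_{\pi\in\Pi}\rk\pi(z)\le\epsilon n$. The following is a variant of the argument in~\cite{ky}.

\begin{lemma}
\label{lem:word}
Almost solvability is undecidable.
\end{lemma}

\begin{proof}
Kharlampovich~\cite{kh} constructed a finitely presented solvable group $G$ with undecidable word problem. Present it as a monoid, with generators closed under inversion and relators $w_1,\dots,w_\mu$. Use one variable per generator and four more variables $y_1,\dots,y_4$. Given a word $w$, let $\Pi$ consist of
\[
w_i(z)-1\quad(1\le i\le\mu),\qquad y_1(w(z)-1)y_2+y_3(w(z)-1)y_4-1 .
\]

Suppose $w=1$ in $G$. Then $w$ reduces to the empty word by some number $c_w$ of insertions and deletions of relators. If $\sum_\pi\rk\pi(z)\le\epsilon n$, each step changes $w(z)$ by a matrix of rank at most $\epsilon n$. So $\rk(w(z)-I)\le c_w\epsilon n$, and the last polynomial has rank at least $(1-2c_w\epsilon)n$. This is impossible for small $\epsilon$.

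Suppose $w\ne1$. Solvable groups are amenable, so for every $\epsilon>0$ there is a finite non-empty $\Sigma\subseteq G$ with $|g\Sigma\setminus\Sigma|\le\epsilon|\Sigma|$ for every generator $g$. Put $n=|\Sigma|$. Let $g$ act on $\Fp^\Sigma$ by sending the basis vector of $h$ to that of $gh$ if $gh\in\Sigma$, and to $0$ otherwise. Each relator fixes all but $O(\epsilon n)$ basis vectors. The matrix $w(z)$ is a partial permutation without fixed points. It has at most $n/2$ cycles, so $\rk(w(z)-I)\ge\lceil n/2\rceil$. We can therefore choose $y_1,\dots,y_4$ so that the two products in the last polynomial are complementary coordinate projections. Hence $\Pi$ is almost solvable exactly when $w\ne1$.
\end{proof}

\emph{An index coding problem with six receivers.} Given $\Pi$, create one \emph{register} for each polynomial and one for each occurrence of a variable in a monomial. Let $\nu$ be the number of registers and put $s=\nu k$. The sender observes $X=(x,x')$, where $x=(u,v)$ and $x'=(u',v')$. Each of $u,v,u',v'\in\Fp^s$ has $k$ coordinates per register. Let $\Lambda_0$ be the identity, $\Lambda_1$ the cyclic shift of the registers, and $\Lambda_2$ the projection onto the first register. Five of the receivers are as follows.
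\begin{itemize}
\item One knows $u$ and wants $v$. Another knows $u'$ and wants $v'$.
\item For each $i=0,1,2$, one knows $u+\Lambda_iu'$ and wants $v+\Lambda_iv'$.
\end{itemize}
The sixth receiver tests the polynomials. Let $\eta_\pi$ be the first coordinate of $u$ in the register of $\pi$. In the register of an occurrence of $z_j$, call the $j$-th coordinate of $u$ its \emph{input} and the $j$-th coordinate of $v$ its \emph{output}. For each occurrence, the side information $S_6$ contains
\begin{itemize}
\item the other $k-1$ coordinates of $u$ in its register, and
\item its input minus the output of the occurrence immediately to its right, or minus $\eta_\pi$ if it is rightmost in a monomial of $\pi$.
\end{itemize}
The demand $D_6$ has one coordinate for each $\pi$. It is obtained from $\pi$ by replacing each non-constant monomial by the output of its leftmost occurrence, and the monomial $1$ by $\eta_\pi$.

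At block length $n$, suppose that $v=(I_\nu\otimes M_0)u$, where $M_0$ is a $kn\times kn$ matrix with diagonal $n\times n$ blocks $z_1,\dots,z_k$. Subject to $S_6=0$, the $\eta_\pi\in\Fp^n$ are free and $D_6=(\pi(z)\eta_\pi)_\pi$. Therefore
\begin{equation}
\dim D_6\bigl(\{v=(I_\nu\otimes M_0)u\}\cap\ker S_6\bigr)=\sum_{\pi\in\Pi}\rk\pi(z).
\label{eq:test}
\end{equation}

We claim that $\beta\le2s$ if and only if $\Pi$ is almost solvable. By Proposition~\ref{pro:index}, the associated source has nine users and $\RS=\ell+\beta$. So the claim and Lemma~\ref{lem:word} prove the theorem, with $R=\ell+2s$.

\emph{If $\Pi$ is almost solvable.} Take matrices with $\sum_\pi\rk\pi(z)\le\epsilon n$. Put $M=I_\nu\otimes\mathrm{diag}(z_1,\dots,z_k)$ and $W=(v-Mu,\,v'-Mu')$. Then $H(W)=2sn$. The first five receivers decode exactly, because $M$ commutes with each $\Lambda_i$. By \eqref{eq:test}, $H(D_6|W,S_6)\le\epsilon n$. So \eqref{eq:beta} gives $\beta\le2s+\epsilon$ for every $\epsilon>0$.

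\emph{If $\beta\le2s$.} We use two results of additive combinatorics. Let $\mathcal U,\mathcal U'$ be subsets of a vector space over $\Fp$, each of size at most $Q$. Suppose that at least $Q^2/\kappa$ pairs in $\mathcal U\times\mathcal U'$, where $\kappa\ge2$, have their sums in a set of size at most $Q$. The Balog--Szemer\'edi--Gowers theorem and Ruzsa's sumset inequalities \cite[Chapter~2]{tv} give $\mathcal U_1\subseteq\mathcal U$ with $|\mathcal U_1|\ge Q/\kappa^{O(1)}$ and $|\mathcal U_1+\mathcal U_1|\le\kappa^{O(1)}|\mathcal U_1|$. By \cite[Theorem~1.1]{ggmt}, a set with $|\mathcal U_1+\mathcal U_1|\le\kappa'|\mathcal U_1|$ is covered by $(2\kappa')^{O(p^3)}$ cosets of a subspace of size at most $|\mathcal U_1|$. Hence, for a constant $c$ depending only on $p$,
\begin{equation}
\text{some affine subspace of size at most }Q\text{ contains at least }Q/\kappa^{c}\text{ points of }\mathcal U .
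\label{eq:pfr}
\end{equation}

Put $Q=p^{sn}$. Along a sequence of block lengths, there are index codes with $Q^2p^{o(n)}$ codewords and success probability at least $1/2$. Let $\mathcal A$ be a largest set of correctly decoded values of $(x,x')$ that share a codeword. Then $|\mathcal A|\ge2Q^2/\kappa$ for some $\kappa=p^{o(n)}$ with $\kappa\ge2$. On $\mathcal A$, each $D_j$ is a function of $S_j$. In particular, each of $x$, $x'$ and $x+x'$ takes at most $Q$ values on $\mathcal A$.

Remove the pairs whose $x$ occurs in fewer than $Q/\kappa$ pairs. At least $Q^2/\kappa$ pairs remain. Apply \eqref{eq:pfr} with $\mathcal U$ the set of remaining values of $x$. At least $Q^2/\kappa^{c+1}$ pairs then have $x$ in one affine subspace of size at most $Q$. Keep only these pairs, repeat the argument for $x'$, and translate. We obtain a set $\mathcal A$ with
\[
\mathcal A\subseteq\mathcal M:=\mathcal K\times\mathcal K',\qquad |\mathcal A|\ge Q^2p^{-o(n)},
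\]
where $\mathcal K$ and $\mathcal K'$ are subspaces of dimension between $sn-o(n)$ and $sn$. Each $D_j$ is still a function of $S_j$ on $\mathcal A$.

For each $j$, the set $\mathcal A$ has density at least $p^{-o(n)}$ in some coset of $\mathcal M\cap\ker S_j$. Since $D_j$ is constant on that part of $\mathcal A$,
\begin{equation}
\dim D_j(\mathcal M\cap\ker S_j)=o(n).
\label{eq:lindec}
\end{equation}
This property passes to subspaces of $\mathcal M$, and it survives enlarging $\mathcal M$ by $o(n)$ dimensions.

For the first receiver, \eqref{eq:lindec} says that $\mathcal K\cap\{u=0\}$ has dimension $o(n)$. So $\mathcal K$ shares a subspace of dimension $sn-o(n)$ with the graph of some $sn\times sn$ matrix $M$. The second receiver gives a matrix $M'$ for $\mathcal K'$ in the same way. We may thus take $\mathcal M=\{v=Mu,\ v'=M'u'\}$.

For the next three receivers, \eqref{eq:lindec} now reads $\rk(\Lambda_iM'-M\Lambda_i)=o(n)$. The case $i=0$ gives $\rk(M-M')=o(n)$. Hence $M$ commutes with $\Lambda_1$ and $\Lambda_2$ up to rank $o(n)$. Products of these two operators give all $\nu^2$ matrix units on the registers. It follows that the off-diagonal register blocks of $M$ have rank $o(n)$, and that its diagonal register blocks differ by matrices of rank $o(n)$. We may thus take $M=I_\nu\otimes M_0$.

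Finally, \eqref{eq:test} and \eqref{eq:lindec} for the sixth receiver give $\sum_\pi\rk\pi(z)=o(n)$. So $\Pi$ is almost solvable, which completes the proof.

\end{document}
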